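\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\re}{\operatorname{Re}}

\title{Exponential decay for the Klein--Gordon equation on the hyperboloidal anti-de Sitter Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
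We study the Klein--Gordon equation with Dirichlet, Neumann or Robin boundary conditions on the anti-de Sitter Schwarzschild black hole with compact hyperbolic horizon. For every subextremal mass, of either sign, we expand solutions into finitely many quasinormal modes and an exponentially decaying remainder. For non-negative mass the remainder decays at every rate below an explicit constant, which is generically optimal. We also determine the threshold of instability. On its stable side the energy decays exponentially, with an arbitrarily small but unavoidable loss of derivatives. Previously, polynomial decay was known, for positive mass and a restricted range of the Klein--Gordon parameter. The proof commutes the equation with a sequence of twisted radial derivatives.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Linear waves outside an anti-de Sitter black hole are reflected at infinity, and their decay depends strongly on the curvature of the horizon. For spherical horizons the sharp uniform rate is logarithmic \cite{HS1,HS2}, and quasinormal frequencies come exponentially close to being undamped \cite{Gannot}. For toroidal horizons Dunn and Warnick proved polynomial decay with loss of derivatives \cite{DW}. Polynomial decay has recently been obtained in the spherical case too, for the conformal wave equation with dissipative boundary conditions \cite{Tullini}.

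The hyperbolic case was treated by Salter Fitz-Gibbon \cite{SFG}. Set the AdS radius to one and consider
\begin{equation}\label{KG}
\Box_{\mathbf g}\psi+\alpha\psi=0,\qquad \alpha=\tfrac94-\kappa^2,\quad\kappa>0,
\end{equation}
on the black hole of mass $M$ and horizon radius $r_+$. The main result of \cite{SFG} holds for $M>0$ and $\kappa\le1/2$. It says that the energy decays like $\tau^{-N}$ if the initial energies of $N$ time derivatives are finite. That paper also exhibits Neumann data of negative energy when $r_+^2<1/(2-2\kappa)$. We know of no later improvement of the decay theorem.

For $M=0$ the quasinormal frequencies can be computed exactly \cite{AMTZ}, and there are growing Neumann modes when $\kappa>1/2$ \cite{BM}. The onset of instability at low temperature was studied numerically, and related to the Breitenlohner--Freedman bound of the near-horizon geometry, in \cite{DMRS,BMM}. For general stationary AdS black holes, Holzegel and Warnick showed that boundedness is governed by the lowest eigenvalue of the static energy \cite{HW}. Warnick proved that the quasinormal frequencies are discrete \cite{W2}. Neither result gives a rate of decay.

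Our method has several precedents. Twisted derivatives come from \cite{W1,HW}. Holzegel and Kauffman \cite{HK} introduced a commutator adapted to the photon sphere of Schwarzschild. Mavrogiannis \cite{Mav} used its analogue, in coordinates similar to ours, to prove exponential decay on Schwarzschild--de Sitter. A microlocal form of the idea appears in \cite{Dyatlov}. Commutation also improves the redshift at the horizon \cite{DR,W2}. In our problem the trapped geodesics lie on the conformal boundary, where the equation is singular. The new step is a choice of twisting functions which respects this singularity and the boundary condition, and which makes all top-order commutator errors small.

\subsection{Contents of the paper}

Throughout, the horizon is a compact hyperbolic surface $\Sigma$, and the black hole is subextremal, that is, $r_+>1/\sqrt3$. Positive mass corresponds to $r_+>1$. We put
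\[
\nu=\kappa\quad\text{(Dirichlet, $\kappa>0$)},\qquad \nu=-\kappa\quad\text{(Neumann or Robin, $0<\kappa<1$)}.
\]
The Robin function $\beta\in C^\infty(\Sigma)$ is real and may change sign. For the other two conditions $\beta\equiv0$.

We use a time function $\tau$ which is regular at the horizon. Let $E[\psi]$ be the non-degenerate renormalised energy, and $\cE_k[\psi]$ the sum of the energies of $\psi$ and its first $k$ twisted radial derivatives. They are defined in \eqref{energies}, and are the squared norms of Hilbert spaces $\cH$ and $\cX_k$ of initial data. The solution semigroup is $\cU(\tau)$, with generator $\cA$. Finally, $\Lambda$ denotes the lowest eigenvalue \eqref{Lambda} of the static energy. Implicit constants never depend on $\psi$ or $\tau$.

\subsubsection{Regions of stability and instability}

For $m=\nu+3/2$ and functions $v$ on $[0,1]$, set
\begin{equation}\label{AB}
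\begin{split}
\mathsf A[v]&=\int_0^1\big((1-x^3)v'^2+m^2xv^2\big)x^{2\nu+1}\rmd x,\\
\mathsf B[v]&=\int_0^1(1-x)(xv'+mv)^2x^{2\nu+1}\rmd x,
\end{split}
\qquad r_c(\nu)^2=\sup_{v\ne0}\frac{\mathsf B[v]}{\mathsf A[v]}.
\end{equation}

\begin{thm}\label{T:threshold}
The number $r_c(\nu)$ is finite. If $\beta\equiv0$, then $\Lambda$ has the sign of $r_+-r_c(\nu)$. If $\beta\ge0$ and $r_+>r_c(\nu)$, then $\Lambda>0$. Moreover:
\begin{enumerate}
\item[(a)] $r_c(-1/2)=1$, and $r_c(\nu)<1$ for $\nu>-1/2$;
\item[(b)] $r_c(\nu)^2>1/(2+2\nu)$ for $\nu\neq-1/2$;
\item[(c)] $r_c(\nu)\le1/\sqrt3$ if and only if $\nu\ge\sqrt{3/2}$.
\end{enumerate}
\end{thm}

\subsubsection{Energy decay}

Call an integer $k$ \emph{admissible} if $1\le k<\nu+2$, and put
\[
a_*=\min\Big\{1,\frac{3r_+^2-1}{2r_+}\Big\},\qquad \gamma_k=\min\{1+\nu,\ ka_*\}.
\]
The values $k=1$ and $k=\lceil1+\nu\rceil$ are always admissible. For $M\ge0$ we have $a_*=1$, and the second value gives $\gamma_k=1+\nu$.

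\begin{thm}\label{T:expansion}
Let $k$ be admissible and $\gamma<\gamma_k$. The spectrum of the generator of $\cU$ on $\cX_k$ meets $\{\re s\ge-\gamma\}$ in finitely many eigenvalues, each of finite algebraic multiplicity. If $\psi_{\rm QNM}$ is the spectral projection of a solution $\psi$ onto them, then
\[
\cE_k[\psi-\psi_{\rm QNM}](\tau)\lesssim e^{-2\gamma\tau}\cE_k[\psi](0).
\]
\end{thm}

\begin{thm}\label{T:trichotomy}
Let $k$ be admissible.
\begin{enumerate}
\item[(a)] If $\Lambda>0$, then $\cE_k[\psi](\tau)\lesssim e^{-2\gamma\tau}\cE_k[\psi](0)$ for some $\gamma>0$.
\item[(b)] If $\Lambda=0$, then non-zero static solutions exist, and every solution in $\cX_k$ converges exponentially to a static one.
\item[(c)] If $\Lambda<0$, then there is an exponentially growing mode.
\end{enumerate}
\end{thm}

These estimates have the same energy on both sides. The next one uses the energies of \cite{SFG}.

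\begin{thm}\label{T:decay}
If $\Lambda>0$, there is $\gamma'>0$ such that
\begin{equation}\label{maindecay}
E[\psi](\tau)\lesssim e^{-2\gamma'\tau}\big(E[\psi](0)+E[\p_\tau\psi](0)\big).
\end{equation}
More generally, $\|\cU(\tau)z\|_\cH\lesssim e^{-\vartheta\gamma'\tau}\|(1-\cA)^\vartheta z\|_\cH$ for each $0\le\vartheta\le1$.
\end{thm}

Under the hypotheses of \cite{SFG}, namely $M>0$, $\kappa\le1/2$ and $\beta\ge0$, Theorem \ref{T:threshold} gives $\Lambda>0$. There the rate $\tau^{-1}$ obtained with one time derivative becomes exponential. We also obtain decay for $M=0$, both for Dirichlet conditions and for Neumann conditions with $\kappa<1/2$. These two cases were left open in \cite[Section 5.3]{SFG}.

\begin{thm}\label{T:sharp}
\begin{enumerate}
\item[(a)] For every $\tau\ge0$ we have $\|\cU(\tau)\|_{\cH\to\cH}\ge1$. Thus no uniform decay holds with $\vartheta=0$.
\item[(b)] Suppose that $\beta$ is constant and $1+\nu<ka_*$ for an admissible $k$. This holds in particular if $M\ge0$ and $\nu\notin\mathbb Z$. For every eigenfunction of $\Sigma$ with sufficiently large eigenvalue $\lambda$ there is a mode with that angular dependence, smooth at the horizon and proportional to $e^{s_\lambda\tau}$, such that
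\[
\re s_\lambda\to-(1+\nu)\qquad\text{as }\lambda\to\infty .
\]
Hence $\gamma_k=1+\nu$ cannot be increased in Theorem \ref{T:expansion}.
\end{enumerate}
\end{thm}

\begin{rmk}
Our regions of stability differ from those in \cite[Figure 1]{SFG} in two ways. First, by Theorem \ref{T:threshold}(b), a strip of the region where decay is expected there is unstable. Second, that paper asserts instability for all $M\le0$, on the ground that the flux through the horizon has the sign of $M$. But the coefficient in that flux is $2M/(r_+(r_+^2-1))$, which equals $1$, and the time function used there is not regular on $\{r\ge r_+\}$ when $M\le0$. The flux in \eqref{killing} below has the same sign for every mass, and a range of negative masses is stable whenever $\nu>-1/2$ and $\beta\ge0$.
\end{rmk}

We do not treat the extremal black hole or non-compact horizons, and we do not claim that $\gamma_k$ is optimal outside the range of Theorem \ref{T:sharp}(b).

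Sections 2 and 3 describe the geometry, and Section 4 sets up the energies. Theorems \ref{T:threshold} and \ref{T:trichotomy} are proved in Section 5, the latter assuming Theorem \ref{T:expansion}. Section 6 proves Theorem \ref{T:expansion}, independently of Section 5, and then the remaining results.

\section{The space-time}

The metric is
\[
\mathbf g=-f\,\rmd t^2+f^{-1}\rmd r^2+r^2\rmd\Omega^2,\qquad f=r^2-1-\frac{2M}r,\qquad 2M=r_+(r_+^2-1),
\]
where $\rmd\Omega^2$ is the metric of $\Sigma$. We write $\nabla$, $\Delta$ and $\rmd\omega$ for its gradient, Laplacian and area form. Set
\[
y=\frac1r,\quad y_+=\frac1{r_+},\quad V=y^2f=1-y^2-2My^3,\quad a=\sqrt{1-V}=y\sqrt{1+2My}.
\]
We have $1+2My_+=r_+^2$ and $1+3My_+=(3r_+^2-1)/2>0$. So $a$ is analytic on $[0,y_+]$, with $a(y_+)=1$ and
\[
a'=\frac{1+3My}{\sqrt{1+2My}}>0,\qquad a''=\frac{M(2+3My)}{(1+2My)^{3/2}}.
\]
Thus $a'$ is monotone, and $\min a'=\min\{a'(0),a'(y_+)\}=a_*$. The number $a'(y_+)$ is the surface gravity.

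Define $\tau$ by $\rmd\tau=\rmd t-aV^{-1}\rmd y$. Then
\begin{equation}\label{PG}
\mathbf g=y^{-2}\big(-\rmd\tau^2+(\rmd y-a\,\rmd\tau)^2+\rmd\Omega^2\big),
\end{equation}
which is regular at the future horizon $y=y_+$ for every subextremal mass. The vector field
\[
D=\p_\tau+a\p_y
\]
is normal to the slices of constant $\tau$, and satisfies
\begin{equation}\label{comm}
\p_yD=(D+a')\p_y .
\end{equation}
When $M>0$, the time function of \cite{SFG} differs from $\tau$ by a smooth function of $y\in[0,y_+]$. Finite-time energy estimates therefore transfer \eqref{maindecay} to that foliation.

\section{Null geodesics}

This section only motivates the proof. Let $\xi$ and $\eta$ be the radial and angular momenta. By \eqref{PG}, null geodesics parametrised by $\tau$ have Hamiltonian $a\xi+(\xi^2+|\eta|^2)^{1/2}$. Hence $|\eta|$ is constant and
\[
\dot y=a+\frac{\xi}{(\xi^2+|\eta|^2)^{1/2}},\qquad\dot\xi=-a'\xi .
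\]
Geodesics with $\xi=0$ obey $\dot y=a$, and take time $\log(1/y(0))+O(1)$ to reach the horizon. They are responsible for the loss of derivatives. On the other hand, $\xi$ is damped along \emph{every} geodesic, at rate at least $a_*$. This suggests that each commutation with $\p_y$ gains $a_*$ in the rate of decay.

\section{The Klein--Gordon equation}

We write identities for real functions, and apply them to real and imaginary parts when necessary.

\subsection{Boundary conditions}

In terms of $u=r\psi$, equation \eqref{KG} reads
\begin{equation}\label{ueq}
(D+a')Du=\p_y^2u+\Delta u-Wu,\qquad W=\frac{\nu^2-1/4}{y^2}+2My .
\end{equation}
Let $v=r^{3/2+\nu}\psi=y^{-1/2-\nu}u$. The Dirichlet condition is $r^{3/2-\kappa}\psi\to0$. The Robin condition is $y^{1-2\kappa}\p_yv-\beta v\to0$, and the Neumann condition is its case $\beta\equiv0$. With $m=\nu+3/2$, the static energy is
\begin{equation}\label{Q}
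Q=\int\Big(V(\p_yv)^2+|\nabla v|^2+\big(m(m-1)+2Mm^2y\big)v^2\Big)y^{2\nu+1}\rmd y\,\rmd\omega+\int_{y=0}\beta v^2\rmd\omega ,
\end{equation}
and, as in \cite{HW}, we define
\begin{equation}\label{Lambda}
\Lambda=\inf\Big\{Q:\int u^2\,\rmd y\,\rmd\omega=1\Big\}.
\end{equation}

We shall often use Hardy's inequality: for $s>0$,
\begin{equation}\label{hardy}
\int_0^{y_+}\phi^2y^{s-1}\rmd y\le C_s\int_0^{y_+}\phi'^2y^{s+1}\rmd y+C_s\int_{y_+/2}^{y_+}\phi^2\rmd y .
\end{equation}
Together with Rellich's theorem, it shows that $H^1$ embeds compactly in $L^2$ when both are taken with the measure $y^{s-1}\rmd y\,\rmd\omega$.

\subsection{The twisting functions}

Fix an admissible $k$; note that $k=1$ if $\nu<0$. Put
\[
n=2\nu+2,\qquad N_j=n+4j,\qquad \mu=\begin{cases}1,&\beta\equiv0,\\ \min\{1,2\kappa\},&\text{otherwise.}\end{cases}
\]
In every case $k<n/2+\mu$, so we can fix $\delta\in(0,\mu]$ with
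\begin{equation}\label{delta}
k+\delta<n/2+\mu .
\end{equation}
We write $\phi=\cO(y^s)$ if $y^{-s}\phi$ stays bounded, locally uniformly in $\tau$, under any number of applications of $\p_\tau$, $y\p_y$ and vector fields on $\Sigma$.

For small $y$ define
\begin{equation}\label{model}
\mathring\rho_0=y^{\nu+1/2}\Big(1+\frac{\beta y^{2\kappa}}{2\kappa}\Big),\qquad
\mathring\rho_{j+1}=\frac{n+2j}{\mathring\rho_j}\int_0^y\mathring\rho_j^2 .
\end{equation}
If $\beta\equiv0$, then $\mathring\rho_j=y^{\nu+1/2+j}$. In general $\mathring\rho_j/y^{\nu+1/2+j}$ is a smooth function of $\beta y^{2\kappa}$, equal to $1$ at $y=0$. The function $\mathring\rho_0$ obeys the boundary condition and $\p_y^2\mathring\rho_0=(\nu^2-\frac14)y^{-2}\mathring\rho_0$.

Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\eps>0$ and $0\le j\le k$, set
\[
B_j=N_j+\chi(y/\eps)\big((2j+1)a'+a\,\p_y\log\mathring\rho_j^2-N_j\big).
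\]
Define $\rho_j>0$ on $(0,y_+]\times\Sigma$ by
\begin{equation}\label{rho}
(2j+1)a'+ah_j=B_j,\qquad h_j:=\p_y\log\rho_j^2,\qquad \rho_j=\mathring\rho_j\ \text{ for }y\le\eps/2 .
\end{equation}
Since $a=y+\cO(y^2)$, the following bounds hold \emph{uniformly in $\eps$}:
\begin{equation}\label{uniform}
\begin{gathered}
B_j-N_j=\cO(y^\mu),\qquad \nabla h_j=\cO(y^{\mu-1}),\qquad\text{both supported in }y\le\eps,\\
h_j=\frac{n-1+2j}y+\cO(y^{\mu-1}),\qquad \big(\rho_j/y^{\nu+1/2+j}\big)^{\pm1}=\cO(1).
\end{gathered}
\end{equation}

Put $\sigma_j=\rho_{j+1}/\rho_j$, which is comparable to $y$, and define
\[
w_0=u/\rho_0,\qquad w_{j+1}=\sigma_j^{-1}\p_yw_j,\qquad p_j=Dw_j,\qquad g_j=\p_yw_j .
\]
Thus $\rho_{j+1}w_{j+1}$ is the derivative of $\rho_jw_j$ twisted by $\rho_j$. By \eqref{comm} and \eqref{rho},
\begin{equation}\label{py}
\p_yp_j=\sigma_j(p_{j+1}+c_jw_{j+1}),\qquad c_j:=a'+a\,\p_y\log\sigma_j=\tfrac12(B_{j+1}-B_j).
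\end{equation}
So every $w_j$ and $p_j$ on a slice is determined by the data $z=(w_0,p_0)$ on that slice.

Write $\int_j\phi=\int\phi\,\rho_j^2\,\rmd y\,\rmd\omega$ and $\|\phi\|_j^2=\int_j\phi^2$. Write $\oint_j\phi=\int_{y=y_+}\phi\,\rho_j^2\,\rmd\omega$ for the integral over the horizon. The energies are
\begin{equation}\label{energies}
E_j=\int_j\big(p_j^2+g_j^2+|\nabla w_j|^2+w_j^2\big),\qquad E=E_0,\qquad \cE_k=\sum_{j=0}^kE_j .
\end{equation}
Different values of $\eps$ give equivalent norms. Indeed, the $\rho_j$ agree near $y=0$, and away from $y=0$ the quantity $\cE_k$ is equivalent to $\sum_{j\le k}\|\p_y^j(u,\p_\tau u)\|^2_{H^1\times L^2}$. By \eqref{hardy}, $E$ is equivalent to the non-degenerate renormalised energy of \cite{SFG}.

\subsection{Well-posedness and regular solutions}

Let
\[
\cL_j=\rho_j^{-2}\p_y\rho_j^2\p_y=\p_y^2+h_j\p_y,\qquad \Delta_j=\rho_j^{-2}\nabla\cdot\rho_j^2\nabla .
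\]
Equation \eqref{ueq} becomes
\begin{equation}\label{w0}
(D+B_0)Dw_0=\cL_0w_0+\Delta_0w_0-q_0w_0,\qquad q_0=W-\frac{\p_y(V\p_y\rho_0)+\Delta\rho_0}{\rho_0}.
\end{equation}
The singular terms in $q_0$ cancel, so $q_0$ is a smooth function of $y$, $y^{2\kappa}$ and the point of $\Sigma$. It is smooth in $y$ if $\beta\equiv0$. With $w=w_0$ and a dot for $\p_\tau$, an equivalent form of \eqref{w0} is
\begin{equation}\label{static}
\ddot w+2a\p_y\dot w+B_0\dot w=\rho_0^{-2}\p_y(V\rho_0^2\p_yw)+\Delta_0w-q_0w .
\end{equation}
Each of our boundary conditions is now the natural one: test functions are not required to vanish at $y=0$.

Let $\cH$ be the space of data with $E<\infty$. The problem is well posed in $\cH$; see \cite{W1,W2}. For the present slicing one can also argue directly. Continue the coefficients a little past $y_+$, so that $a$ vanishes near the new endpoint, and impose the natural condition there. In coordinates moving with $D$, \eqref{w0} is a second order evolution equation given by coercive forms on a fixed weighted $H^1$ space, with smooth dependence on $\tau$. The variational theory of \cite[Chapter 3]{LM} applies. The horizon is an outflow null surface, so the solution in $y\le y_+$ does not depend on the continuation. We obtain a strongly continuous semigroup $\cU(\tau)$ on $\cH$.

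Let $\cS$ be the set of data in $\bigcap_iD(\cA^i)$ which are smooth on $(0,y_+]\times\Sigma$. We call these data, and their solutions, \emph{regular}. The set $\cS$ is invariant under $\cU$. By finite speed of propagation, smooth data are regular if they agree near $y=0$ with regular data, or with a static solution obeying the boundary condition.

The set $\cS$ is dense in $\cH$. To see this, split the data with a cut-off in $y$. Mollify the part near infinity in time, and the part near the horizon in space. Being dense and invariant, $\cS$ is a core for $\cA$.

\begin{lemma}\label{L:regular}
A regular solution satisfies $w_0=\cO(1)$ and $\p_yw_0=\cO(y)$. Consequently $w_j=\cO(y^{2-2j})$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
All time derivatives of $w=w_0$ lie in the weighted space $H^1$. Regard \eqref{static} as an elliptic equation near $y=0$. Difference quotients along $\Sigma$ show inductively that all derivatives of $w$ in $\tau$ and along $\Sigma$ lie in $H^1$ as well. The natural boundary condition gives
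\[
V\p_yw=\rho_0^{-2}\int_0^y\rho_0^2H,\qquad H=\ddot w+2a\p_y\dot w+B_0\dot w-\Delta_0w+q_0w .
\]
The bounds that follow hold together with all derivatives in $\tau$ and along $\Sigma$. By Cauchy--Schwarz, $|\p_yw|\lesssim y^{1-n/2}$. If $|\p_yw|\lesssim y^s$ with $s>-n-1$ and $s\neq-1$, then $|H|\lesssim1+y^{s+1}$, and hence $|\p_yw|\lesssim y+y^{s+2}$. Decreasing $s$ slightly if $s=-1$, we reach $|\p_yw|\lesssim y$ and $|w|\lesssim1$ in finitely many steps. The equation then bounds the $y\p_y$ derivatives inductively.
\end{proof}

Since $n+2-2k>0$, the lemma shows that $\cE_k$ is finite on $\cS$. We define $\cX_k\subset\cH$ to be the closure of $\cS$ in the norm $\cE_k^{1/2}$. The lemma also shows that all boundary terms at $y=0$ in the identities below vanish: they are $O(y^n)$ for $j=0$, and $O(y^{n+2-2j})$ for $j\ge1$.

\subsection{Energy boundedness}

Twisting by $\rho_0$ rather than by $y^{\nu+1/2}$ absorbs the boundary term of \eqref{Q}, because
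\[
\Big(\frac{\p_y\rho_0}{\rho_0}-\frac{\nu+1/2}y\Big)u^2\to\beta v^2\qquad\text{as }y\to0 .
\]
Integration by parts therefore gives $Q=\int_0(Vg_0^2+|\nabla w_0|^2+q_0w_0^2)$. Multiplying \eqref{static} by $\dot w_0$, we obtain
\begin{equation}\label{killing}
\frac{\rmd}{\rmd\tau}E_T=-2\oint_0\dot w_0^2,\qquad E_T:=\|\dot w_0\|_0^2+Q .
\end{equation}

Next we use $D$ as a multiplier. Define $Z_j$ by
\begin{equation}\label{wj}
(D+B_j)Dw_j=\cL_jw_j+\Delta_jw_j+Z_j ,
\end{equation}
so that $Z_0=-q_0w_0$. Drop the index $j$, and set $b=a'+ah=B-2ja'$. Since $\p_y(a\rho^2)=b\rho^2$ and $a(y_+)=1$,
\begin{equation}\label{transport}
\frac{\rmd}{\rmd\tau}\int_j\phi=\int_j(D\phi+b\phi)-\oint_j\phi .
\end{equation}
Apply this to $\theta(y)e$, where $e=p^2+g^2+|\nabla w|^2$. We have $Dg=\p_yp-a'g$, $D\nabla w=\nabla p$ and $p\cL_jw+g\p_yp=\rho^{-2}\p_y(\rho^2pg)$. The result is
\begin{equation}\label{Didentity}
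\begin{split}
\frac{\rmd}{\rmd\tau}\int_j\theta e={}&\int_j\theta\big((b-2B)p^2+(b-2a')g^2+b|\nabla w|^2+2pZ\big)\\
&+\int_j\theta'(ae-2pg)-\oint_j\theta\big((p-g)^2+|\nabla w|^2\big).
\end{split}
\end{equation}

The following is the redshift argument of \cite{DR}, used for AdS black holes in \cite{HW}.

\begin{prop}\label{P:redshift}
There are $y_0<y_+$, $c>0$ and an energy $E^\theta$ equivalent to $E$ such that
\begin{equation}\label{redshift}
\dot E^\theta\le-cE^\theta+C\int_0\mathbf 1_{y<y_0}(e+w_0^2).
\end{equation}
If $\Lambda>0$, then $\cU(\tau)$ is uniformly bounded on $\cH$.
\end{prop}

\begin{proof}
Take $j=0$, so that $b=B$. Let $\theta=1+L(y_+-y)$ and $E^\theta=\int_0\theta(e+w^2)$. By \eqref{transport} and \eqref{Didentity}, the horizon term in $\dot E^\theta$ is non-positive. At $y=y_+$ the bulk integrand is
\[
-L\big((p-g)^2+|\nabla w|^2+w^2\big)
\]
plus a quadratic form independent of $L$. On the set $\{p=g,\ \nabla w=0,\ w=0\}$ that form equals $-2a'(y_+)g^2$. So for large $L$ the integrand is negative definite at $y_+$, and hence near $y_+$. This proves \eqref{redshift}.

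If $\Lambda>0$, then $Q\gtrsim\int_0(Vg^2+|\nabla w|^2+w^2)$, because $q_0$ is bounded. The last term of \eqref{redshift} is then at most $CE_T(\tau)\le CE_T(0)\lesssim E(0)$, and boundedness follows.
\end{proof}

\section{Linear instability}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{T:threshold}]
A non-negative $\beta$ only increases $Q$, so let $\beta\equiv0$. Expanding in eigenfunctions of $\Delta$, we see that \eqref{Lambda} may be taken over radial functions. Put $x=y/y_+$ and $\zeta=y_+^2\in(0,3)$. Since $2My_+^3=1-\zeta$, the form $Q$ is a positive multiple of
\begin{equation}\label{Qzeta}
\int_0^1\Big(\big(1-\zeta x^2-(1-\zeta)x^3\big)v'^2+\big(\zeta m(m-1)+(1-\zeta)m^2x\big)v^2\Big)x^{2m-2}\rmd x .
\end{equation}
Integrating the cross term of $\mathsf B$ by parts gives
\[
\mathsf B=\int_0^1\big(x^2(1-x)v'^2+(m^2x-m(m-1))v^2\big)x^{2m-2}\rmd x,
\]
so \eqref{Qzeta} equals $\mathsf A-\zeta\mathsf B$.

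By \eqref{hardy}, $\mathsf A$ is equivalent to $\int((1-x)v'^2+v^2)x^{2m-2}\rmd x$, and so $r_c<\infty$. For $\zeta<3$ the coefficient of $v'^2$ in \eqref{Qzeta} is comparable to $1-x$. Hence $\Lambda>0$ exactly when $\mathsf A-\zeta\mathsf B\gtrsim\mathsf A$, that is, when $\zeta r_c^2<1$. Clearly $\Lambda<0$ exactly when $\zeta r_c^2>1$.

(a) At $\zeta=1$, \eqref{Qzeta} is $\int((1-x^2)v'^2+m(m-1)v^2)x^{2m-2}\rmd x$. This is coercive if $m>1$. If $m=1$ it is non-negative and vanishes on constants.

(b) The trial function $v=1$, which is the one used in \cite{SFG}, gives $\mathsf B/\mathsf A=1/(2+2\nu)$. If it is a maximiser, the Euler--Lagrange equation forces the coefficient of $v^2$ in \eqref{Qzeta} to vanish identically for $\zeta=2+2\nu$. This requires $m=1$.

(c) We must decide when $\mathsf A-3\mathsf B\ge0$. Suppose that $v$ vanishes near $x=0$, and set $\phi=x^mv$ and $X=x^{-3}-1$. Using $\alpha=m(3-m)$, we find
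\begin{align*}
\mathsf A-3\mathsf B&=\int_0^1\Big(\frac{(1-x)^2(1+2x)}{x^2}\phi_x^2-\frac\alpha{x^4}\phi^2\Big)\rmd x\\
&=\int_0^\infty\Big(\frac{3(1+2x)}{(1+x+x^2)^2}X^2\phi_X^2-\frac\alpha3\phi^2\Big)\rmd X .
\end{align*}
The fraction multiplying $X^2\phi_X^2$ is at least $1$, because $1+x+x^2\le\min\{3,1+2x\}$. It tends to $1$ as $X\to0$. The inequality $\int X^2\phi_X^2\ge\frac14\int\phi^2$ is sharp and invariant under scaling.

If $\nu<\sqrt{3/2}$, then $\alpha>3/4$, and the form is negative on suitable functions supported near $X=0$. If $\nu\ge\sqrt{3/2}$, then $\alpha\le3/4$, and the form is non-negative on functions vanishing near $x=0$. These are dense, since $\nu>0$.
\end{proof}

The value $\alpha=3/4$ is the near-horizon Breitenlohner--Freedman bound, in agreement with \cite{DMRS,BMM}.

\subsection{Modes in the closed right half-plane}

By Theorem \ref{T:expansion}, it suffices to understand the eigenvalues with $\re s\ge0$. The identity \eqref{killing}, integrated in time, extends to $\cX_k$ by density. For purely oscillatory modes, compare \cite[Lemma A.1]{W2}.

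\begin{lemma}\label{L:axis}
The only possible eigenvalue on the imaginary axis is $0$, and it has no Jordan block.
\end{lemma}

\begin{proof}
Project a mode $u=e^{s\tau}\phi$ onto an eigenfunction of $-\Delta$ with eigenvalue $\lambda$. By \eqref{ueq}, for $y>0$ the projection solves
\begin{equation}\label{ode}
(V\phi')'-2as\phi'-(s^2+a's+\lambda+W)\phi=0 .
\end{equation}
This equation has a regular singular point at $y_+$, with exponents $0$ and $-s/a'(y_+)$. If $\re s=0$, the only solutions in $H^1$ near $y_+$ are multiples of the analytic one, which does not vanish at $y_+$. So a mode with $\re s=0$ which vanishes on the horizon is zero.

If $s\neq0$ is imaginary, then $E_T$ is constant along the mode. By \eqref{killing} the mode vanishes on the horizon, so it is zero.

A Jordan block at $0$ would give a solution $w_0=\phi_0+\tau\phi_1$ with $\phi_1\ne0$ static. By \eqref{static}, $\phi_1$ is in the kernel of the bilinear form of $Q$. So $E_T=\|\phi_1\|_0^2+Q[\phi_0]$ is constant. Again $\phi_1$ vanishes on the horizon, which is a contradiction.
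\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trichotomy}]
Suppose that $\Lambda\ge0$. Along a mode with $\re s>0$, the energy $E_T(\tau)=e^{2\tau\re s}E_T(0)$ is non-negative and non-increasing. It is therefore zero, so $\dot w_0=0$ and the mode is trivial. By Theorem \ref{T:expansion} and Lemma \ref{L:axis}, every solution converges exponentially to a static one. Static solutions have $Q=0$, so they vanish if $\Lambda>0$. This proves (a).

Let $\Lambda=0$. The form domain of $Q$ embeds compactly in $L^2$, by \eqref{hardy} applied at both endpoints. So \eqref{Lambda} has a minimiser $\phi$, which lies in the kernel of $Q$. By \eqref{static}, the functional
\[
\int_0(\dot w_0+2ag_0+B_0w_0)\phi
\]
is conserved along regular solutions. It is continuous and non-zero on $\cH$. Hence some solution does not tend to zero, and (b) follows.

Let $\Lambda<0$, and choose regular data with $E_T<0$. If no eigenvalue had positive real part, the solution would converge to a static one, for which $E_T=0$. This contradicts \eqref{killing}, and proves (c).
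\end{proof}

\section{Decay rates}

\subsection{The commuted energy estimate}

In this subsection $C$ is independent of $\eps$, while $C_\eps$ may depend on it. Define
\[
\cR=\sum_{j=0}^k\|w_j\|_j^2,\qquad
F_j=\int_j\big(p_j^2+g_j^2+|\nabla w_j|^2+N_jp_jw_j+N_j^2w_j^2\big).
\]
Each $F_j$ is equivalent to $E_j$, uniformly in $\eps$. The form $\cR$ is compact on $\cX_k$. For $K\ge1$ put
\[
F=\sum_{j=0}^kK^jF_j,\qquad F^\sharp=F-F_0 .
\]

\begin{prop}\label{P:key}
For every $\eta>0$ there are $K$, $\eps$ and $C_\eta$ such that all regular solutions satisfy
\begin{align}
|\dot F_0+nF_0|&\le\eta F+C_\eta\cR,\label{key0}\\
\dot F^\sharp+2ka_*F^\sharp&\le\eta F+C_\eta\cR .\label{key1}
\end{align}
\end{prop}

We deduce this from two lemmas, which are proved afterwards. Write $\Err$ for any quantity bounded in absolute value by $C\eps^\delta\cE_k+C_\eps\cR$. By Young's inequality, $C_\eps(\cE_k\cR)^{1/2}$ is such a quantity.

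\begin{lemma}\label{L:source}
For $0\le j\le k$ we have $\|Z_j\|_j\le C\eps^\delta\cE_k^{1/2}+C_\eps\cR^{1/2}$.
\end{lemma}

\begin{lemma}\label{L:levels}
We have $\dot F_k+2ka_*F_k\le\Err$. For $0\le j<k$,
\[
|\dot F_j+N_jF_j|\le C(F_jF_{j+1})^{1/2}+\Err .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:key}]
Multiply the inequality for $F_j$ by $K^j$, and note that $K^j(F_jF_{j+1})^{1/2}\le K^{-1/2}F$. The right-hand sides then sum to at most
\[
C\big(K^{-1/2}+K^k\eps^\delta\big)F+C_\eps K^k\cR .
\]
Choose first $K$ large and then $\eps$ small. For \eqref{key1}, use also that $N_j\ge n+4>2ka_*$ when $j\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:source}]
Differentiate \eqref{wj} in $y$. Write $w=w_j$ and $\tilde w=w_{j+1}$, so that $\p_yw=\sigma_j\tilde w$. By \eqref{comm} and \eqref{py},
\begin{align*}
\p_y(D+B_j)Dw&=\sigma_j(D+B_j+c_j)(D+c_j)\tilde w+p_j\p_yB_j,\\
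\p_y\cL_jw&=\sigma_j\cL_{j+1}\tilde w+\tilde w\,\p_y(\p_y\sigma_j+h_j\sigma_j),\\
\p_y\Delta_jw&=\sigma_j\Delta_{j+1}\tilde w+\tilde w\,\Delta_j\sigma_j+\nabla h_j\cdot\nabla w .
\end{align*}
Since $B_j+2c_j=B_{j+1}$, it follows that
\begin{equation}\label{recursion}
Z_{j+1}=\sigma_j^{-1}\big(\p_yZ_j-p_j\p_yB_j+\nabla h_j\cdot\nabla w_j\big)-q_{j+1}w_{j+1},
\end{equation}
where
\[
q_{j+1}=a\p_yc_j+c_j(c_j+B_j)-\sigma_j^{-1}\big(\p_y(\p_y\sigma_j+h_j\sigma_j)+\Delta_j\sigma_j\big).
\]
By \eqref{model}, $\p_y\sigma_j+h_j\sigma_j=n+2j$ near $y=0$. So $q_{j+1}$ has the same regularity as $q_0$. In particular $q_j=\cO(1)$ and $\p_yq_j=\cO(y^{\mu-1})$, with bounds depending on $\eps$.

We claim that
\begin{equation}\label{Zform}
Z_j=-(q_0+\dots+q_j)w_j+\sum_{i<j}\big(\Gamma_{ij}w_i+\Gamma'_{ij}p_i+\Gamma''_{ij}\cdot\nabla w_i\big),
\end{equation}
where all three coefficients are $\cO(y^{\mu-2(j-i)})$. We claim also that $\Gamma'_{ij}$ and $\Gamma''_{ij}$ are supported in $y\le\eps$, with bounds independent of $\eps$.

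For $j=1$ this follows from \eqref{recursion} and \eqref{uniform}. Larger $j$ occur only when $\beta\equiv0$, in which case $\mu=1$ and $\Gamma''_{ij}=0$. When $\sigma_j^{-1}\p_y$ falls on a coefficient, it costs a factor $y^{-2}$. When it falls on $w_i$ or $p_i$, it raises $i$ by one and produces the factor $\sigma_i/\sigma_j=\cO(1)$; by \eqref{py}, $p_i$ also produces a term in $w_{i+1}$. Both operations preserve the form \eqref{Zform}, so the claim follows by induction.

Now let either $\phi_i=w_i$ for all $i$, or $\phi_i=(w_i,p_i,\nabla w_i)$ for all $i$. In both cases $|\p_y\phi_i|\le Cy|\phi_{i+1}|$. By \eqref{hardy}, for $s>0$,
\[
\int|\phi_i|^2y^{s-1}\rmd y\,\rmd\omega\le C\int|\phi_{i+1}|^2y^{s+3}\rmd y\,\rmd\omega+C\|\phi_i\|_i^2 .
\]
Apply this $j-i$ times, starting from $s=n+2j+2(\mu-\delta)-4(j-i)$. This exponent is positive by \eqref{delta}, and the final exponent is at least $n+2j$. Hence
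\[
\big\|y^{\mu-\delta-2(j-i)}\phi_i\big\|_j\le C\sum_{l=i}^j\|\phi_l\|_l .
\]
The first choice of $\phi_i$ bounds the terms $\Gamma_{ij}w_i$ by $C_\eps\cR^{1/2}$. The second bounds the other terms of the sum by $C\eps^\delta\cE_k^{1/2}$, since $y^\delta\le\eps^\delta$ on their support.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:levels}]
We drop the index on $w$, $p$, $g$, $B$, $N$ and $Z$. By Lemma \ref{L:source}, $\|Z\|_j\cE_k^{1/2}=\Err$. Also $|B-N|\le C\eps^\delta$, and $\frac{\rmd}{\rmd\tau}\|w\|_j^2=2\int_jw(p-ag)=\Err$.

\emph{The case $j=k$.} Since $B-b=2ka'$, the identity \eqref{Didentity} with $\theta=1$ reads
\[
\frac{\rmd}{\rmd\tau}\int_ke=-\int_k\big(2ka'e+2a'g^2+B(p^2-g^2-|\nabla w|^2)-2pZ\big)-\oint_k\big((p-g)^2+|\nabla w|^2\big).
\]
From \eqref{transport} and \eqref{wj},
\[
\frac{\rmd}{\rmd\tau}\int_kpw=\int_k\big(p^2-g^2-|\nabla w|^2-2ka'pw+wZ\big)-\oint_kw(p-g).
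\]
Add $N$ times the second identity to the first. The indefinite terms $p^2-g^2-|\nabla w|^2$ cancel up to $\Err$. The horizon terms are at most
\[
\frac{N^2}4\oint_kw^2\le C\|w\|_k\big(\|w\|_k+\|g\|_k\big)=\Err .
\]
Hence $\dot F_k\le-2ka_*\int_ke+\Err=-2ka_*F_k+\Err$.

\emph{The case $j<k$.} We treat \eqref{wj}, for each fixed $y$, as a damped wave equation on $\Sigma$:
\[
\dot w=p-ag,\qquad \dot p=-Bp+\Delta_jw+Y+Z,\qquad Y:=\cL_jw-a\p_yp .
\]
We have $g=\sigma_jw_{j+1}$ and $\cL_jw=(\p_y\sigma_j+h_j\sigma_j)w_{j+1}+\sigma_jg_{j+1}$. By \eqref{uniform}, \eqref{py}, and \eqref{hardy} with $s=n+2j$,
\[
\|Y\|_j+\|\nabla g\|_j\le CF_{j+1}^{1/2}.
\]
Moreover $\|g\|_j^2=\|w_{j+1}\|_{j+1}^2$, so this quantity and its time derivative are $\Err$. Integrating by parts on $\Sigma$ only, we get
\begin{align*}
\frac{\rmd}{\rmd\tau}\int_j\big(p^2+|\nabla w|^2+Npw\big)
={}&\int_j\big((N-2B)p^2-N|\nabla w|^2+2pY-2a\nabla w\cdot\nabla g\big)\\
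&+\int_j\big(2pZ-Napg+Nw(Y+Z-Bp)\big).
\end{align*}
The last line is $\Err$. The first line differs from $-NF_j$ by at most $C(F_jF_{j+1})^{1/2}+\Err$.
\end{proof}

\subsection{The quasinormal mode expansion}

We use the following theorem on quasi-compact semigroups \cite[Section V.3]{EN}. Suppose that a strongly continuous semigroup is, at some time, at distance less than $1$ from a compact operator. Then the spectrum of its generator in $\{\re s\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace. We check the hypothesis by an argument in the style of \cite{Hennion}.

\begin{proof}[Proof of Theorem \ref{T:expansion}]
Choose $\gamma<\tilde\gamma<\gamma_k$. Adding \eqref{key0} and \eqref{key1} with $\eta=\gamma_k-\tilde\gamma$ gives $\dot F\le-2\tilde\gamma F+C\cR$. By Gr\"onwall's inequality, $\cU(\tau)$ extends from $\cS$ to a locally bounded semigroup on $\cX_k$. It is strongly continuous, because regular solutions are locally Lipschitz in $\tau$ with values in $\cX_k$. Also
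\[
\cE_k(\tau)\le Ce^{-2\tilde\gamma\tau}\cE_k(0)+C\int_0^\tau e^{-2\tilde\gamma(\tau-s)}\cR(s)\,\rmd s .
\]
Let $z_i$ tend weakly to zero in the unit ball of $\cX_k$. Since $\cR$ is compact, the integral tends to zero by dominated convergence. Thus
\begin{equation}\label{weak}
\limsup_{i\to\infty}\|\cU(\tau)z_i\|_{\cX_k}\le Ce^{-\tilde\gamma\tau}.
\end{equation}
Let $\Pi_i$ be orthogonal projections of finite rank increasing to the identity. For any bounded sequence $z_i$, the sequence $(1-\Pi_i)z_i$ tends weakly to zero. So \eqref{weak} gives
\[
\limsup_{i\to\infty}\|\cU(\tau)-\cU(\tau)\Pi_i\|\le Ce^{-\tilde\gamma\tau}.
\]
The quoted theorem therefore applies to $e^{\gamma\tau}\cU(\tau)$.
\end{proof}

\subsection{Decay in terms of time derivatives}

The norm $\|z\|_\cA^2=E[\psi]+E[\p_\tau\psi]$ controls $\cE_1$ only away from the horizon. Near the horizon we use the redshift instead. In this subsection $k=1$, $\eps$ is fixed, and we drop the index $0$ from functions and norms. Write $\ell=\cL_0w$ and $P=\p_yp$.

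\begin{lemma}\label{L:elliptic}
For $z\in\cS$,
\[
\cE_1\lesssim E+\|\ell\|^2+\|P\|^2+\|\nabla g\|^2,\qquad \|V\ell\|+\|VP\|+\|V^{1/2}\nabla g\|\lesssim\|z\|_\cA .
\]
\end{lemma}

\begin{proof}
Since $\rho^2g=\int_0^y\rho^2\ell$, the classical Hardy inequality gives
\begin{equation}\label{hardy2}
\|\mathbf 1_{y<y_1}\,g/y\|\lesssim\|\mathbf 1_{y<y_1}\,\ell\|\qquad\text{for any }y_1\le y_+ .
\end{equation}
The first estimate now follows from $\sigma_0w_1=g$, from $\sigma_0p_1=P-c_0g$, and from $\sigma_0g_1=\ell-(h+\p_y\log\sigma_0)g$.

By \eqref{static}, $V\ell+\Delta_0w=H$ for a function $H$ with $\|H\|\lesssim\|z\|_\cA$. Integrating by parts in $y$ and then on $\Sigma$, we find
\[
\int_0V\ell\,\Delta_0w=-\int_0g\,\p_y(V\Delta_0w)=\int_0\big(V|\nabla g|^2-V'g\,\Delta_0w-Vg\,\nabla h\cdot\nabla w\big).
\]
Here $\|\Delta_0w\|\le\|H\|+\|V\ell\|$. Also $\|g\nabla h\|\lesssim\|V\ell\|$, by \eqref{uniform} and \eqref{hardy2}. Multiplying the equation by $V\ell$ thus gives
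\[
\|V\ell\|^2+\|V^{1/2}\nabla g\|^2\lesssim\|z\|_\cA\big(\|z\|_\cA+\|V\ell\|\big).
\]
Finally, $P=\p_y\dot w+a\ell+(a'-ah)g$, and $ah$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:decay}]
Since $\cS$ is a core, we may take $z=(w,p)\in\cS$. We may also assume that $\tau$ is large. Let $\gamma$ be given by Theorem \ref{T:trichotomy}(a) with $k=1$, and set $d=e^{-\gamma\tau/2}$. Choose a smooth function $\varphi(y)\in[0,1]$ which vanishes for $y\le y_+-2d$, equals $1$ for $y\ge y_+-d$, and has $|\varphi'|\lesssim1/d$. Split
\[
z=z'+z'',\qquad z'=\Big(\int_0^y\varphi g,\ \varphi p\Big).
\]
Both parts are regular.

The first component of $z'$ equals $\varphi w-\int_0^y\varphi'w$, and is supported in an interval of length $2d$. Cauchy--Schwarz therefore gives $\|z'\|_\cH\lesssim\|z\|_\cH$, uniformly in $d$.

For $z''$, the quantities $g$ and $p$ are replaced by $(1-\varphi)g$ and $(1-\varphi)p$. On their support $V\gtrsim d$. Lemma \ref{L:elliptic} gives $\|z''\|_{\cX_1}\lesssim d^{-1}\|z\|_\cA$, and so
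\[
\|\cU(\tau)z''\|_\cH\lesssim e^{-\gamma\tau/2}\|z\|_\cA .
\]

Signals travel towards infinity with speed at most $1-a\le\bar a(y_+-y)$, where $\bar a=\max a'$. So $\cU(s)z'$ is supported in $\{y_+-y\le2de^{\bar as}\}$. For large $\tau$ this set lies in $\{y\ge y_0\}$ for all $s\le c_1\tau$, where $c_1=\min\{1,\gamma/(4\bar a)\}$. During this time the last term of \eqref{redshift} vanishes. Afterwards we use boundedness, and obtain
\[
\|\cU(\tau)z'\|_\cH\lesssim e^{-cc_1\tau/2}\|z\|_\cH .
\]
This proves \eqref{maindecay}, which is the case $\vartheta=1$. The case $\vartheta=0$ is Proposition \ref{P:redshift}. The others follow from the moment inequality
\[
\|(1-\cA)^{-\vartheta}z\|\lesssim\|z\|^{1-\vartheta}\|(1-\cA)^{-1}z\|^\vartheta .\qedhere
\]
\end{proof}

\subsection{Optimality}

Let $\Phi$ be a normalised eigenfunction on $\Sigma$, with $-\Delta\Phi=\lambda\Phi$. Part (a) of Theorem \ref{T:sharp} is a geometric optics construction, in the spirit of \cite{Sbierski,DW}.

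\begin{proof}[Proof of Theorem \ref{T:sharp}(a)]
Fix $\tau_1>0$. Let $A(\tau,y)$ solve $DA+\frac12a'A=0$, with non-zero data in $C_c^\infty(0,y_+)$. Choose the data so close to $y=0$ that the support does not reach the horizon before time $\tau_1$. Then $\int A^2\rmd y$ is constant on $[0,\tau_1]$.

Insert $u=Ae^{i\sqrt\lambda\tau}\Phi$ into \eqref{ueq}. The terms of order $\lambda$ and $\sqrt\lambda$ cancel, so the error is bounded in $L^2$ as $\lambda\to\infty$. By Duhamel's formula, the true solution with the same data differs from $u$ by $O(1)$ in $\cH$. Its energy is therefore $2\lambda\int A^2\rmd y+O(\sqrt\lambda)$ throughout $[0,\tau_1]$. Let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(b)]
Since $\beta$ is constant, the data proportional to $\Phi$ form a closed invariant subspace $\cX_{k,\Phi}$ of $\cX_k$. Fix $\eta$ with $0<8\eta<2ka_*-n$, and apply Proposition \ref{P:key}. On this subspace $\cR\lesssim F/\lambda$, so $C_\eta\cR\le\eta F$ for large $\lambda$. With $G=F_0-F^\sharp$, \eqref{key0} and \eqref{key1} then give
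\begin{equation}\label{cone}
\dot F\le-(n-4\eta)F,\qquad \dot G\ge-(n+4\eta)G .
\end{equation}

There are regular data with $G>0$. To construct them, solve the Volterra equation
\[
\phi(0)=1,\qquad V\rho_0^2\phi'=\int_0^y\rho_0^2(\lambda+q_0)\phi
\]
near $y=0$. Then $\phi\Phi$ is a static solution there, and $\phi=1+\cO(y^2)$. The data
\[
z_d=(\Phi,0)+\chi(y/d)\,(\phi-1,\,a\phi')\,\Phi
\]
are regular, and the second term has $\cE_k=O(d^{\,n+2-2k})$, which tends to zero with $d$. The first term has $F^\sharp=0<F_0$. So $G>0$ for small $d$, and by \eqref{cone} the corresponding solution obeys
\begin{equation}\label{lower}
F(\tau)\ge G(\tau)\ge e^{-(n+4\eta)\tau}G(0).
\end{equation}

Next, \eqref{key1} gives $\dot F^\sharp\le-(2ka_*-\eta)F^\sharp+C(F_0+\cR)$. For fixed $\Phi$ the form $F_0$ is compact on $\cX_{k,\Phi}$. Indeed, $|\nabla w_0|^2$ contributes $\lambda w_0^2$, the function $g_0$ equals $\sigma_0w_1$, and \eqref{py} controls $\p_yp_0$. As $F=F^\sharp+F_0$, the bound \eqref{weak} holds on $\cX_{k,\Phi}$ with $\tilde\gamma=ka_*-\eta/2$. So on this subspace the mode expansion holds for all $\gamma<ka_*-\eta/2$, a number which exceeds $n/2+2\eta$.

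By \eqref{lower}, some eigenvalue must therefore have $\re s\ge-n/2-2\eta$. By \eqref{cone}, every eigenvalue has $\re s\le-n/2+2\eta$. Let $s_\lambda$ be an eigenvalue of largest real part. Since $\eta$ is arbitrary, $\re s_\lambda\to-n/2=-(1+\nu)$.

Finally, the radial part of the mode solves \eqref{ode} and lies in $H^{k+1}$ near $y_+$. The exponent $-s_\lambda/a'(y_+)$ has real part less than $k$. So any non-smooth Frobenius term would fail to lie in $H^{k+1}$, and the mode is smooth at the horizon.
\end{proof}

\begin{rmk}
For $M=0$ and $\beta\equiv0$, the modes can be written down. The function $\psi=r^{-3/2-\nu}e^{s\tau}\Phi$ solves \eqref{KG} when $s=-(1+\nu)\pm\sqrt{1/4-\lambda}$. This agrees with \cite{AMTZ,BM}, with Theorem \ref{T:sharp}(b), and, for $\lambda=0$, with $r_c(-1/2)=1$.
\end{rmk}

\end{document}
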